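\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corolletter}[thmletter]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Algebraic hyperbolicity in dimension two]
{Algebraic hyperbolicity in dimension two: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardam, Kielak and Logan showed that three conditions on a group of
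cohomological dimension $2$ coincide: algebraic hyperbolicity, weak algebraic
hyperbolicity, and the absence of Baumslag--Solitar subgroups. Their proof
rests on structure theorems of Bieri and Gildenhuys. We replace each of these
by a short calculation in one left ideal of a group ring. The resulting proof
uses no ends, splitting theorems or spectral sequences.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
A hyperbolic group cannot contain a Baumslag--Solitar group
\[
\BS(m,n)=\langle a,t\mid t^{-1}a^mt=a^n\rangle,\qquad m,n\neq0,
\]
and a question attributed to Gromov asks whether these subgroups are the only
obstruction to hyperbolicity among groups with a finite classifying space. The
answer is negative in dimension $4$ \cite{IMM23}, while a positive answer for
one-relator groups has recently been announced \cite{OAI26}. To isolate the
algebraic side of the question, Gardam, Kielak and Logan \cite{GKL25} compared
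the following three conditions.

\begin{definition}
\label{def:main}
A group $G$ is \emph{$\BS$-free} if no $\BS(m,n)$ embeds in it. It is
\emph{weakly algebraically hyperbolic (weakly AH)} if $\Z^2$ does not embed in
it, and powers $x^m$, $x^n$ of an element $x\neq1$ can be conjugate only when
$|m|=|n|$. It is \emph{algebraically hyperbolic (AH)} if it is torsion-free and
\begin{enumerate}[label=(\alph*)]
\item\label{def:CT} it is commutative-transitive, that is, the centraliser
$C_G(x)$ is abelian for every $x\neq1$, and
\item\label{def:HZ} none of its subgroups is a semidirect product
$H\rtimes\Z$ in which $H\neq1$ is locally cyclic.
\end{enumerate}
\end{definition}

These conditions are distinct in general. The main theorem of \cite{GKL25},
Theorem~B there, says that they agree in dimension $2$. The purpose of this
note is to prove it from first principles.

\begin{thmletter}[Theorem \ref{thm:main}]
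\label{thm:main:intro}
For a group $G$ of cohomological dimension at most $2$,
\[
G\text{ is AH}\iff G\text{ is weakly AH}\iff G\text{ is $\BS$-free}.
\]
\end{thmletter}

The same argument recovers \cite[Theorem D and Corollary E]{GKL25}. Here a
group is called \emph{CSA} when each of its maximal abelian subgroups is
malnormal.

\begin{corolletter}[Corollary \ref{cor:CSA}]
\label{cor:CSA:intro}
Every AH group is CSA. In particular, so is every $\BS$-free group of
cohomological dimension at most $2$.
\end{corolletter}

\p{Earlier proofs}
The difficulty in Theorem \ref{thm:main:intro} lies in showing that $\BS$-free
implies AH, and in \cite{GKL25} it is carried by two cited results.
Condition~\ref{def:CT} comes from a theorem of Bieri
\cite[Corollary 8.7]{Bie81}, by which $K/N$ is virtually free whenever $K$ is
finitely generated, $\cd K\leqslant2$, and $N\neq1$ is a normal free subgroup
of finite rank. Already for $K=\Z\times F$ with $\cd F=1$, this contains the
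substance of Stallings' theorem on groups of dimension $1$ \cite{Sta68}.
Condition~\ref{def:HZ} comes from Gildenhuys' classification of the soluble
groups of dimension $2$ \cite[Theorem 5]{Gil79}.

One could instead appeal to Kropholler's theorem \cite{Kro90} that a finitely
generated group of dimension $2$ which commensurates an infinite cyclic
subgroup is a generalised Baumslag--Solitar group. Its proof passes through
duality groups, relative ends and actions on trees; see also
\cite[Sections 3 and 4]{Deg15}.

\p{The present proof}
We attach to a group $K=\langle a,b\rangle$ the left ideal
\[
L=\{v\in\Z K : v(b-1)\in\Z K(a-1)\}.
\]
Apart from excluding torsion, the hypothesis on dimension serves only to make
$L$ projective. If $b$ commensurates $\langle a\rangle$, then $L$ is also
finitely generated. Condition~\ref{def:CT} now follows from one trace
calculation, \eqref{eq:trace}, and Condition~\ref{def:HZ} from writing down one
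element of $L$, \eqref{eq:element}. None of the theorems above is used, and we
quote only the textbook facts listed at the start of Section~\ref{sec:ideal}.

\p{Origins of the ideas}
The finite generation of $L$ is a special case of \cite[Lemma 2.2]{Kro90},
whose proof also exploits an Ore condition. We obtain it by the classical
argument that projective ideals of an integral domain are finitely generated.
The trace calculation adapts Stallings' proof \cite{Sta65} of Gottlieb's theorem
on centres and Euler characteristics \cite{Got65}. The treatment of
$H\rtimes\Z$ is a group ring version, in a simple case, of an argument of Bieri
and Strebel \cite{BS78}.

The closest precedent for the overall strategy is Degrijse's work on amenable
groups of dimension $2$ whose integral group ring is a domain
\cite[Theorem B]{Deg16}. He too proves finiteness, obtains a map onto $\Z$ from
a vanishing Euler characteristic, and then turns to Bieri--Strebel. He does so
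using the Bass conjecture for amenable groups and $L^2$-invariants, and
finishes with Stallings' theorem. What we add is that, for
Theorem~\ref{thm:main:intro}, every step can be done by hand inside $L$. The
easy implications in Section~\ref{sec:equating} are condensed from
\cite{GKL25}.

\p{Outline of the paper}
Section \ref{sec:ideal} shows that $L$ is finitely generated and projective.
Section \ref{sec:BSfree} contains the two calculations. Section
\ref{sec:equating} supplies the remaining implications and deduces Theorem
\ref{thm:main:intro} and Corollary~\ref{cor:CSA:intro}.

\section{A projective ideal}
\label{sec:ideal}
In this section we prove the lemma on which both calculations depend. For a
group $K$, let $\varepsilon\colon\Z K\to\Z$ be the augmentation and $I$ its
kernel. Modules are left modules. We use the following standard facts; see
\cite[Sections I.2, I.8, II.3 and VIII.2]{Bro82}.
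\begin{itemize}
\item If $\cd K\leqslant2$, then $K$ is torsion-free, its subgroups have
cohomological dimension at most $2$, and every surjection from a free
$\Z K$-module onto $I$ has projective kernel.
\item If $S$ generates $K$, then the elements $s-1$ with $s\in S$ generate $I$
as a left ideal. Moreover $I/I^2\cong K/[K,K]$.
\item A projective module $P$ has a \emph{dual basis}: elements $w_j\in P$ and
$\Z K$-linear maps $f_j\colon P\to\Z K$ such that, for each $v\in P$, only
finitely many $f_j(v)$ are non-zero and $v=\sum_jf_j(v)w_j$.
\end{itemize}
Note also that if $g\in K$ has infinite order, then $g-1$ is not a zero divisor
on either side, as no finite non-empty subset of $K$ is invariant under
multiplication by $g$.

\begin{lemma}
\label{lem:ideal}
Let $K=\langle a,b\rangle$ satisfy $\cd K\leqslant2$. Suppose that $a\neq1$ and
that $ba^mb^{-1}=a^n$ for some $m,n\neq0$. Then the left ideal
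\[
L=\{v\in\Z K : v(b-1)\in\Z K(a-1)\}
\]
contains $a^n-1$, has a finite dual basis, and fits into an exact sequence
\begin{equation}
\label{eq:ses}
0\to L\to(\Z K)^2\to I\to0.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because
\[
(a^n-1)(b-1)=b(a^m-1)-(a^n-1)\in\Z K(a-1).
\]
Map $(\Z K)^2$ onto $I$ by $(u,v)\mapsto u(a-1)+v(b-1)$. As $a-1$ is not a zero
divisor, the projection $(u,v)\mapsto v$ identifies the kernel with $L$. This
gives \eqref{eq:ses}, so $L$ is projective and has a dual basis $(w_j,f_j)$.

Let $v\in L$. Since $a$ and $b$ commensurate $\langle a\rangle$, all of $K$
does. Hence there is $N\geqslant1$ such that $g^{-1}a^Ng\in\langle a^n\rangle$
for each of the finitely many $g$ in the support of $v$. For these $g$ we have
\[
(a^N-1)g=g(g^{-1}a^Ng-1)\in\Z K(a^n-1).
\]
Thus $(a^N-1)v=u(a^n-1)$ for some $u\in\Z K$, and so
\[
(a^N-1)f_j(v)=uf_j(a^n-1)\qquad\text{for all }j.
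\]
As $a^N-1$ is not a zero divisor, any $f_j$ that vanishes at $a^n-1$ vanishes
on all of $L$. Therefore all but finitely many $f_j$ are zero, and may be
discarded.
\end{proof}

\section{Centralisers and semidirect products}
\label{sec:BSfree}
In this section we verify the two conditions of Definition \ref{def:main} for
$\BS$-free groups of cohomological dimension at most $2$.

\subsection{Centralisers}
We begin with Condition \ref{def:CT}. The point is that a central element
forces $L$ to have rank $1$, which by \eqref{eq:ses} makes the abelianisation
infinite.

\begin{proposition}
\label{prop:CT}
If $\cd G\leqslant2$ and $\Z^2$ does not embed in $G$, then $G$ is
commutative-transitive.
\end{proposition}

\begin{proof}
Let $a,b\neq1$ commute with $x\neq1$. We show that $K=\langle a,b\rangle$ is
cyclic. For $g\in K$ the group $\langle g,x\rangle$ is torsion-free abelian and
is not $\Z^2$, so it is cyclic, and a positive power of $g$ lies in
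$\langle x\rangle$. In particular some $z=a^n\neq1$ lies in $\langle x\rangle$.
Then $z$ is central in $K$, and every $g\in K$ satisfies $g^q=z^p$ for some
integers $p$ and $q\geqslant1$.

Put $\tau(g)=p/q$. This is well defined because $z$ has infinite order. Because
$z$ is central, $\tau$ is constant on conjugacy classes and
$\tau(zg)=\tau(g)+1$. The additive extension $\tau\colon\Z K\to\Q$ therefore
satisfies
\[
\tau(uv)=\tau(vu)\quad\text{and}\quad\tau\bigl((z-1)u\bigr)=\varepsilon(u)
\qquad\text{for all }u,v\in\Z K.
\]

Apply Lemma \ref{lem:ideal} with $m=n$, so that $z-1\in L$, and let $(w_j,f_j)$
be a finite dual basis of $L$. Applying $f_j$ to $(z-1)w_j=w_j(z-1)$ gives
$(z-1)f_j(w_j)=w_jf_j(z-1)$. Hence
\begin{equation}
\label{eq:trace}
\begin{aligned}
\sum_j\varepsilon\bigl(f_j(w_j)\bigr)
&=\sum_j\tau\bigl(w_jf_j(z-1)\bigr)\\
&=\tau\Bigl(\sum_jf_j(z-1)w_j\Bigr)=\tau(z-1)=1.
\end{aligned}
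\end{equation}

Let $V=\Q\otimes_{\Z K}L$, where $K$ acts trivially on $\Q$. The identity of
this finite-dimensional vector space is the sum of the maps
$1\otimes v\mapsto\varepsilon(f_j(v))\otimes w_j$, whose traces are
$\varepsilon(f_j(w_j))$. So \eqref{eq:trace} says that $\dim V=1$. Tensoring
\eqref{eq:ses} with $\Q$ over $\Z K$ gives an exact sequence
\[
V\to\Q^2\to\Q\otimes_\Z K/[K,K]\to0,
\]
and so there is a non-zero homomorphism $\phi\colon K\to\Z$. From $g^q=z^p$ we
get $\phi(g)=\tau(g)\phi(z)$. Thus $\phi(z)\neq0$, and $\phi(g)=0$ forces $p=0$
and so $g=1$. Hence $K$ embeds in $\Z$.
\end{proof}

\subsection{Semidirect products}
For Condition \ref{def:HZ} we need only that $L$ is finitely generated.

\begin{proposition}
\label{prop:HZ}
Let $K=H\rtimes\Z$, where $H\neq1$ is locally cyclic. If $\cd K\leqslant2$,
then $K$ contains $\BS(1,k)$ for some $k\neq0$.
\end{proposition}

\begin{proof}
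Let $b$ generate the factor $\Z$, choose $a\in H\smallsetminus\{1\}$, and put
$a_i=b^iab^{-i}$. Passing to a subgroup, we may assume that the $a_i$ generate
$H$, so that $K=\langle a,b\rangle$. As $a_0$ and $a_1$ lie in an infinite
cyclic group, $a_1^m=a_0^n$ for some $m,n\neq0$. By Lemma \ref{lem:ideal}, the
ideal $L$ has finitely many generators $w_j$.

Each $v\in\Z K$ is uniquely a finite sum $\sum_iv_ib^i$ with $v_i$ in the
commutative ring $\Z H$. We have $v(b-1)=\sum_i(v_{i-1}-v_i)b^i$ and
$\Z K(a-1)=\bigoplus_i\Z H(a_i-1)b^i$. Therefore
\begin{equation}
\label{eq:criterion}
v\in L\iff v_{i-1}\equiv v_i\pmod{a_i-1}\quad\text{for all }i\in\Z.
\end{equation}

Choose $d\geqslant1$ so that, for each $w_j$, the non-zero coefficients lie
within $d$ consecutive positions. The same then holds for the translates $gw_j$
with $g\in K$, and these span $L$ additively. Let
$C=\langle a_1,\dots,a_d\rangle$. By \eqref{eq:criterion}, the coefficients
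$v_0,\dots,v_d$ of any $v\in L$ have the same image in $\Z[H/C]$. When
$v=gw_j$, at least one of $v_0$ and $v_d$ is zero. Hence $v_0$ maps to zero in
$\Z[H/C]$ for every $v\in L$.

On the other hand, \eqref{eq:criterion} shows that
\begin{equation}
\label{eq:element}
(a_0-1)(a_{d+1}-1)(1+b+\dots+b^d)\in L.
\end{equation}
Thus $1+a_0a_{d+1}=a_0+a_{d+1}$ in $\Z[H/C]$. Comparing coefficients of the
identity gives $a_0\in C$ or $a_{d+1}\in C$. Accordingly
$t^{-1}Ct\leqslant C$ for $t=b$ or for $t=b^{-1}$.

The group $C$ is infinite cyclic, say $C=\langle c\rangle$, so $t^{-1}ct=c^k$
for some $k\neq0$. Using this relation alone, any word in $c$ and $t$ can be
rewritten as $t^pc^qt^{-r}$ with $p,r\geqslant0$. If such a word is trivial in
$K$, then projecting to $K/H$ gives $p=r$, and then $q=0$. Hence
$\langle c,t\rangle\cong\BS(1,k)$.
\end{proof}

\section{Equating the three definitions}
\label{sec:equating}
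In this section we close the cycle of implications. The two that remain do not
involve dimension.

\begin{lemma}
\label{lem:conjugates}
Let $G$ be AH, and let $x,t\in G$ with $x\neq1$. If $x$ commutes with
$t^{-1}xt$, then $x$ commutes with $t$.
\end{lemma}

\begin{proof}
We may assume $t\neq1$. The group $H=C_G(x)$ is abelian by \ref{def:CT} and
contains no $\Z^2$ by \ref{def:HZ}, so it is locally cyclic. By \ref{def:CT},
commuting non-trivial elements have the same centraliser, so
$t^{-1}Ht=C_G(t^{-1}xt)=H$. Now \ref{def:HZ} rules out
$H\cap\langle t\rangle=1$. So some non-trivial power of $t$ commutes with $x$
as well as with $t$, and \ref{def:CT} finishes the proof.
\end{proof}

\begin{theorem}[Theorem \ref{thm:main:intro}]
\label{thm:main}
For a group $G$ with $\cd G\leqslant2$, these conditions are equivalent:
\begin{enumerate}
\item\label{main:AH} $G$ is AH;
\item\label{main:WAH} $G$ is weakly AH;
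\item\label{main:BS} $G$ is $\BS$-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (\ref{main:AH}). By \ref{def:HZ}, $\Z^2$ does not embed in $G$. Suppose
that $x\neq1$ and $t^{-1}x^mt=x^n$. Then $t$ commutes with $x^m$, trivially if
$m=0$ and by Lemma \ref{lem:conjugates} otherwise. So $m=n$, and
(\ref{main:WAH}) holds.

Assume (\ref{main:WAH}), and suppose that
$\BS(m,n)=\langle a,t\rangle\leqslant G$. As $a$ has infinite order and
$t^{-1}a^mt=a^n$, we have $n=\pm m$. Then $a^m$ and $t^2$ commute, and counting
exponents of $t$ shows that they generate $\Z^2$. This contradiction proves
(\ref{main:BS}).

Assume (\ref{main:BS}). Then $G$ is torsion-free and does not contain
$\Z^2=\BS(1,1)$. Proposition \ref{prop:CT} gives \ref{def:CT} and Proposition
\ref{prop:HZ} gives \ref{def:HZ}, so (\ref{main:AH}) holds.
\end{proof}

\begin{corollary}[Corollary \ref{cor:CSA:intro}]
\label{cor:CSA}
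Every AH group is CSA. In particular, so is every $\BS$-free group of
cohomological dimension at most $2$.
\end{corollary}

\begin{proof}
Let $A$ be a maximal abelian subgroup of an AH group $G$, and suppose that $A$
contains both $x\neq1$ and $t^{-1}xt$. Then $t\in C_G(x)$ by Lemma
\ref{lem:conjugates}, and $C_G(x)=A$ by \ref{def:CT} and maximality. So $A$ is
malnormal. The second statement follows by Theorem \ref{thm:main}.
\end{proof}

\end{document}
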